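\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title{\bf A short proof of the optimal rate of linear and convex
aggregation of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigollet and Tsybakov showed that, for densities bounded by $L$ and the
mean squared risk, the optimal rate of linear and of convex aggregation of
$M$ functions from $n$ observations is $LM/n$. We give a short,
self-contained proof. Both oracle inequalities follow from one identity
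for parallelograms. Both lower bounds follow from the variance of a Beta
distribution, with no hypothesis testing, no distance between probability
measures and no parameter to tune. The argument also lowers the constant
for convex aggregation from 4 to 1 and gives the rate $LM/(n+M)$ for all
$M$ and $n$. As an application, we rederive the oracle inequality for
kernel aggregates.
\end{abstract}

\section{Introduction}

Let $\X^n=(X_1,\dots,X_n)$ be an i.i.d.\ sample from an unknown density
$p$ on $\R^d$. We assume that $p$ lies in the class $\mathcal P_0$ of
probability densities bounded by a constant $L>0$. The accuracy of an
estimator $\hat p$ is measured by
$$
R_n(\hat p,p)=E_p^n\|\hat p-p\|^2,
$$
where $\|\cdot\|$ is the norm of $L_2(\R^d)$; the scalar product is written
$(\cdot,\cdot)$. We are given $M\ge2$ functions
$p_1,\dots,p_M\in L_2(\R^d)$, typically estimators computed from another
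sample, and we put $\pp_\lambda=\sum_{j=1}^M\lambda_jp_j$. For a set of
weights $H\subseteq\R^M$, the aim is to make the excess risk
$$
\mathcal E(\hat p,p,H)=R_n(\hat p,p)-\inf_{\lambda\in H}\|\pp_\lambda-p\|^2
$$
small uniformly over $p\in\mathcal P_0$. There are two problems.
\begin{enumerate}
\item {\bf Problem (L): linear aggregation.} Here $H=\R^M$.
\item {\bf Problem (C): convex aggregation.} Here $H$ is a nonempty convex
compact set, the main example being
$\Lambda^M=\{\lambda:\lambda_j\ge0,\ \sum_j\lambda_j\le1\}$.
\end{enumerate}

These problems were posed for regression by Nemirovski (2000), and
Tsybakov (2003) found their optimal rates in that model. For densities they
were solved by Rigollet and Tsybakov (2007), whose main result has two
parts. First, they construct aggregates with excess risk at most $LM/n$ in
Problem~(L) and $4LM/n$ in Problem~(C) (their Theorems 2.1 and 2.2). Second,
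for $M\le c_0n$ and $H=\R^M$ or $\Lambda^M$, they exhibit functions $p_j$
for which every estimator has maximal excess risk at least $cLM/n$, where
$c>0$ depends only on $c_0$ (their Theorems 3.1 and 3.2). In the linear
case these $p_j$ are probability densities. We prove all four statements,
for the same aggregates.

The main simplification is in the lower bounds. The original proof builds
a hypercube of perturbations whose amplitude is tuned to $M/n$, and
estimates Hellinger distances along its edges. It then quotes from Birg\'e
(1986) a form of the lemma of Assouad (1983), which itself rests on a
reduction to tests and on a bound for the testing error between product
measures. The convex case requires a second choice of the $p_j$. The related
lower bound of Birg\'e (2006, Proposition~4) also goes through a hypercube
and Hellinger distances. We keep one feature of these constructions, namely
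that mass moves only within pairs of cells, but we split the mass of each
pair uniformly at random. The posterior is then explicit, and its variance
is the lower bound. The same $p_j$ serve for both problems and do not
depend on $n$.

Conjugate priors are of course classical in minimax theory. They were used
for binomial and multinomial parameters by Hodges and Lehmann (1950) and
Trybu{\l}a (1958), and independent Beta priors appear in the lower bound of
Vovk (2001) for on-line regression. We do not know of an earlier use for the
present theorem. The pairing is what makes them applicable: it keeps the
density below $L$, and it makes the number of observations in each pair
independent of the parameter.

For the upper bounds, the linear aggregate is the projection estimator of
\v{C}encov (1962). In regression, Rigollet (2012) treats all closed convex
sets of weights at once, and Bellec (2018, Proposition~2.1) obtains the
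constant 1 from the strong convexity of least squares. Our proof is a
rearrangement of Bellec's argument as a single identity, and the
improvement of the constant should be credited to him. In this form it says
that, sample by sample, the convex aggregate has no larger excess loss than
the linear one.

Section~\ref{upper} contains the oracle inequality and Section~\ref{lower}
the lower bound. Together they prove the main result.
Section~\ref{kernel}, on which they do not depend, gives the application to
kernel estimators.

\section{An oracle inequality for both aggregates}\label{upper}

Let $V$ be the linear span of $p_1,\dots,p_M$ and let
$\phi_1,\dots,\phi_D$, $D\le M$, be an orthonormal basis of $V$. The
\emph{linear aggregate} is
$$
\tilde p^{\,\bf L}_n=\sum_{j=1}^D\Big(\frac1n\sum_{i=1}^n\phi_j(X_i)\Big)\phi_j .
$$
For $H$ as in Problem (L) or (C), let $\tilde p_n^H$ be the projection of
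$\tilde p^{\,\bf L}_n$ onto the closed convex set
$C=\{\pp_\lambda:\lambda\in H\}\subseteq V$. If $H=\R^M$, this is
$\tilde p^{\,\bf L}_n$ itself. If $H$ is compact, it is the \emph{convex
aggregate} of Rigollet and Tsybakov, which they define by minimizing over
$H$ the left-hand side of the almost sure identity
$$
\|\pp_\lambda\|^2-\frac2n\sum_{i=1}^n\pp_\lambda(X_i)
=\|\pp_\lambda-\tilde p^{\,\bf L}_n\|^2-\|\tilde p^{\,\bf L}_n\|^2 .
$$

\begin{theorem}\label{thmupper}
Let $H$ be $\R^M$ or a nonempty convex compact subset of $\R^M$. For all
$p_1,\dots,p_M\in L_2(\R^d)$, $p\in\mathcal P_0$ and $n\ge1$,
$$
R_n(\tilde p_n^H,p)\le\min_{\lambda\in H}\|\pp_\lambda-p\|^2+\frac{LM}{n}.
$$
\end{theorem}

\begin{proof}
Write $y=\tilde p^{\,\bf L}_n$ and $a=\tilde p_n^H$, and fix $f\in C$. Let
$z=y+f-a\in V$ be the fourth vertex of the parallelogram on $y,a,f$.
Expanding the squares gives
$$
\|a-p\|^2+\|z-p\|^2=\|f-p\|^2+\|y-p\|^2+2(y-a,f-a).
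$$
The last term is nonpositive because $a$ is the projection of $y$ onto $C$.
Also $\|z-p\|\ge\|p^*-p\|$, where $p^*$ is the projection of $p$ onto $V$.
Hence
\begin{equation}\label{path}
\|a-p\|^2-\|f-p\|^2\le\|y-p\|^2-\|p^*-p\|^2=\|y-p^*\|^2 .
\end{equation}
The coordinates of $y$ are unbiased for those of $p^*$, so
\begin{equation}\label{var}
E_p^n\|y-p^*\|^2=\frac1n\sum_{j=1}^D\Var\phi_j(X_1)
\le\frac1n\sum_{j=1}^D\int\phi_j^2\,p\le\frac{LM}{n}.
\end{equation}
Take expectations in \eqref{path} and minimize over $f$.
\end{proof}

\section{A lower bound and the optimal rate}\label{lower}

We use the notion of optimality of Tsybakov (2003) and Rigollet and
Tsybakov (2007).

\begin{definition}
Positive numbers $\psi_n(M)$ form an {\bf optimal rate of aggregation} for
$H$ over $\mathcal P_0$ if there are constants $c,c'>0$, independent of $M$
and $n$, such that
\begin{itemize}
\item for every choice of $p_1,\dots,p_M\in L_2(\R^d)$, some estimator $T_n$
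satisfies $\sup_{p\in\mathcal P_0}\mathcal E(T_n,p,H)\le c'\psi_n(M)$;
\item for some choice of $p_1,\dots,p_M\in L_2(\R^d)$, every estimator $T_n$
satisfies $\sup_{p\in\mathcal P_0}\mathcal E(T_n,p,H)\ge c\,\psi_n(M)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thmlower}
For every $M\ge2$ there are probability densities
$p_1,\dots,p_M\in L_2(\R^d)$ such that, for $H=\R^M$ and for $H=\Lambda^M$,
all $n\ge1$ and all estimators $T_n$,
$$
\sup_{p\in\mathcal P_0}\mathcal E(T_n,p,H)\ge\frac{LM}{9(n+M)}.
$$
\end{theorem}

\begin{proof}
Put $r=\lfloor M/2\rfloor$. Take disjoint cubes $A_1,\dots,A_M\subset\R^d$
of volume $1/(Lr)$ and let $p_k=Lr\1_{A_k}$ be the uniform density on
$A_k$. For $\theta\in[0,1]^r$ set
$$
q_\theta=L\sum_{j=1}^r\big(\theta_j\1_{A_{2j-1}}+(1-\theta_j)\1_{A_{2j}}\big).
$$
This is the mixture of the $p_k$ with weights $\theta_j/r$ and
$(1-\theta_j)/r$, and it is bounded by $L$. Thus $q_\theta\in\mathcal P_0$
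and $\mathcal E(T_n,q_\theta,H)=R_n(T_n,q_\theta)$. The supremum in the
theorem is therefore at least $\E\|T_n-q_\theta\|^2$, where under $\E$ the
vector $\theta$ is uniform on $[0,1]^r$ and, given $\theta$, the sample is
drawn from $q_\theta$.

Let $u_j$ and $v_j$ count the observations in $A_{2j-1}$ and $A_{2j}$. The
likelihood is $L^n\prod_j\theta_j^{u_j}(1-\theta_j)^{v_j}$, so the law of
$\theta_j$ given $\X^n$ is ${\rm Beta}(u_j+1,v_j+1)$. A
${\rm Beta}(\alpha,\beta)$ variable $B$ satisfies
$$
\Var B=\frac{\alpha\beta}{(\alpha+\beta)^2(\alpha+\beta+1)}
=\frac{\E[B(1-B)]}{\alpha+\beta}.
$$
Each pair of cubes has mass $1/r$ whatever $\theta$ is, so $N_j=u_j+v_j$ is
binomial with mean $n/r$ and is independent of $\theta$. By these two facts
and Jensen's inequality,
$$
\E\Var(\theta_j\mid\X^n)=\E\,\frac{\theta_j(1-\theta_j)}{N_j+2}
=\frac16\,\E\,\frac1{N_j+2}\ge\frac{r}{6(n+2r)}.
$$
Since the conditional mean minimizes the mean squared error,
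\begin{align*}
\E\|T_n-q_\theta\|^2&\ge\int\E\Var\big(q_\theta(x)\mid\X^n\big)\ud x\\
&=\frac{2L}{r}\sum_{j=1}^r\E\Var(\theta_j\mid\X^n)\ge\frac{Lr}{3(n+2r)}.
\end{align*}
It remains to use $M/3\le r\le M/2$.
\end{proof}

The theorem of Rigollet and Tsybakov is now immediate from
Theorems~\ref{thmupper} and~\ref{thmlower}.

\begin{corollary}
In the range $2\le M\le c_0n$, the optimal rate of aggregation over
$\mathcal P_0$ is $LM/n$ both for $H=\R^M$ and for $H=\Lambda^M$, and
$\tilde p_n^H$ attains it. One can take $c'=1$ and $c=1/(9(1+c_0))$.
\end{corollary}

We add two remarks. First, the restriction $M\le c_0n$ can be removed.
Inequality \eqref{path} holds for any $y\in V$ and its projection $a$ onto
$C$. Apply it to $y=\frac{n}{n+M}\,\tilde p^{\,\bf L}_n$. By \eqref{var} and
$\|p^*\|^2\le\|p\|^2\le L$, the excess risk of $a$ is at most
$$
E_p^n\|y-p^*\|^2\le\frac{M^2}{(n+M)^2}\,L+\frac{n^2}{(n+M)^2}\,\frac{LM}{n}
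=\frac{LM}{n+M}.
$$
So $LM/(n+M)$ is an optimal rate for all $M\ge2$ and $n\ge1$, with $c'=1$
and $c=1/9$.

Second, Rigollet and Tsybakov observe that in Problem (L) the least
favorable densities can be chosen bounded by $L$. The proof above gives
this too. The map $\theta\mapsto q_\theta$ is affine, so every $q_\theta$ is
a linear combination of the $r+1\le M$ densities
$q_0,q_{e_1},\dots,q_{e_r}\in\mathcal P_0$, where $e_1,\dots,e_r$ are the
coordinate vectors. These, repeated if necessary, can be used as the $p_k$.

\section{Application to kernel aggregates}\label{kernel}

For completeness we deduce Theorem 5.1 of Rigollet and Tsybakov (2007). The
proof follows their plan, but a single majorant of the risk replaces their
three separate comparisons.

Let $K\in L_2(\R^d)$ be a nonzero kernel and $K_h=h^{-d}K(\cdot/h)$. The
kernel estimator based on $k$ observations is
$\hat p_{k,h}=k^{-1}\sum_{i=1}^kK_h(\cdot-X_i)$. Fix $a_0>0$ and, for
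$n\ge4$, put
$$
h_0=(n\log n)^{-1/d},\qquad a_n=\frac{a_0}{\log n},\qquad
m=\Big\lfloor n\Big(1-\frac1{\log n}\Big)\Big\rfloor\ge1 .
$$
The grid $\mathcal H$ consists of the point 1 and of the points
$h_0(1+a_n)^j<1$, $j=0,1,\dots$ Its cardinality $M$ is $O((\log n)^2)$, with
a constant depending only on $d$ and $a_0$.

Split the sample in two. Compute $\hat p_{m,g}$, $g\in\mathcal H$, from $m$
observations, and aggregate these estimators using the other
$n-m\ge n/\log n$ observations, with $H=\R^M$ or $\Lambda^M$. Let
$\tilde p_n$ be the average of the resulting aggregates over any fixed
nonempty family of splits. We apply Theorem~\ref{thmupper} to each split,
conditionally on its first part. Since $H$ contains the coordinate vectors
and $\|\cdot\|^2$ is convex, this gives
\begin{equation}\label{grid}
R_n(\tilde p_n,p)\le\min_{g\in\mathcal H}R_m(\hat p_{m,g},p)+\frac{LM\log n}{n}.
\end{equation}
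Below, $\mathcal F$ is the Fourier transform on $L_2(\R^d)$, given by
$\mathcal F[f](t)=\int e^{ix^Tt}f(x)\ud x$ for integrable $f$.

\begin{theorem}
Suppose that a version of $\mathcal F[K]$ has values in $[0,1]$ and that
$h\mapsto\mathcal F[K](ht)$ is nonincreasing on $(0,\infty)$ for each $t$.
Then, for $p\in\mathcal P_0$ and $n\ge\max\{4,\exp(L/\|K\|^2)\}$,
$$
R_n(\tilde p_n,p)\le\Big(1+\frac{c_1}{\log n}\Big)\inf_{h>0}R_n(\hat p_{n,h},p)
+c_2\frac{(\log n)^3}{n},
$$
where $c_1$ depends only on $d,a_0$, and $c_2$ only on $L,\|K\|,d,a_0$.
\end{theorem}

\begin{proof}
Set
$$
b(h)=\|K_h*p-p\|^2
=\frac1{(2\pi)^d}\int\big(1-\mathcal F[K](ht)\big)^2\,|\mathcal F[p](t)|^2\ud t
$$
and $U_k(h)=b(h)+\|K\|^2/(kh^d)$. The function $b$ is nondecreasing. By
Plancherel's formula, $b(h)$ and $\|K_h*p\|^2$ are both at most
$\|p\|^2\le L$. The bias--variance decomposition reads
$R_k(\hat p_{k,h},p)=U_k(h)-\|K_h*p\|^2/k$, so
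\begin{equation}\label{major}
R_k(\hat p_{k,h},p)\le U_k(h)\le R_k(\hat p_{k,h},p)+L/k .
\end{equation}

Put $\kappa=(n/m)(1+a_n)^d$, so that $1\le\kappa\le1+c_1/\log n$, and fix
$h>0$. If $h\in[h_0,1]$, some $g\in\mathcal H$ satisfies
$g\le h\le(1+a_n)g$, and then $U_m(g)\le\kappa U_n(h)$. Otherwise
$b(1)\le U_n(h)$: for $h>1$ this holds by monotonicity, and for $h<h_0$
because $U_n(h)\ge\|K\|^2\log n\ge L$. In every case, therefore,
$$
\min_{g\in\mathcal H}U_m(g)\le\kappa\,U_n(h)+\|K\|^2/m .
$$
Together with \eqref{grid}, \eqref{major} and $1/m\le\kappa/n$, this yields
$$
R_n(\tilde p_n,p)\le\kappa R_n(\hat p_{n,h},p)
+\frac{\kappa(L+\|K\|^2)+LM\log n}{n}.
$$
Take the infimum over $h$.
\end{proof}

\end{document}
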